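\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\car}{\curvearrowright}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\Gri}{\mathcal{O}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\tud}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\End}{End}
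\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of local functional equations]{A short proof of the
local functional equations for submodule zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Voll's functional equation for the generic local
submodule zeta functions of homogeneous nilpotent algebras of
endomorphisms. We express the submodule condition as the integrality of one
homogeneous map on $\GL_n$. This turns the zeta function, up to an
elementary factor, into a single integral over the whole group. Evaluating
it on a compactification of $\GL_n$ gives a formula which satisfies the
functional equation term by term, also in positive characteristic.
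\end{abstract}

\maketitle

\section{Introduction}

\subsection{Submodule zeta functions and their functional equations}

Fix a number field $k$ with ring of integers $\Gri$, a free $\Gri$-module
$\mcL$ of rank $n\geq1$, and a nilpotent associative subalgebra
$\mcE\subseteq\End_\Gri(\mcL)$, acting from the right. For a compact
discrete valuation ring $\Lri$ which is an $\Gri$-algebra, put
$\mcL(\Lri)=\mcL\otimes_\Gri\Lri$ and $\mcE(\Lri)=\mcE\otimes_\Gri\Lri$. The
\emph{local submodule zeta function} is
\[
\zeta_{\mcE(\Lri)\car\mcL(\Lri)}(s)=\sum_\Lambda|\mcL(\Lri):\Lambda|^{-s},
\]
where $\Lambda$ runs over the $\mcE(\Lri)$-stable $\Lri$-submodules of
finite index in $\mcL(\Lri)$. The local ideal zeta functions of nilpotent
Lie rings, introduced in \cite{GSS}, are the case in which $\mcE$ is
generated by the adjoint maps.

Define $Z_0=0$ and $Z_{i+1}=\{x\in\mcL\mid x\mcE\subseteq Z_i\}$. Let $c$ be
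minimal with $Z_c=\mcL$, and put
\[
N_i=\rk_\Gri(\mcL/Z_i),\qquad N=\sum_{i=0}^{c-1}N_i.
\]
The following hypothesis combines Assumption~1.1 and Condition~1.1 of
\cite{Voll19}.

\begin{condition}[homogeneity]\label{con}
There are a decomposition $\mcL=\mcL_1\oplus\dots\oplus\mcL_c$ into free
$\Gri$-modules and generators $C_1,\dots,C_d$ of the algebra $\mcE$ such
that, with $\mcL_{c+1}=0$,
\[
Z_i=\bigoplus_{j>c-i}\mcL_j\quad\text{and}\quad
\mcL_jC_l\subseteq\mcL_{j+1}\qquad\text{for all }i,j\in[c],\ l\in[d].
\]
\end{condition}

Our purpose is to give a new proof of the main result of that paper.

\begin{theorem}[{\cite[Theorem~1.2]{Voll19}}]\label{thm:main}
Under Condition~\ref{con}, all but finitely many nonzero prime ideals $\mfp$
of $\Gri$ have the following property. If $q=|\Gri/\mfp|$ and $\Lri$ is the
valuation ring of a finite extension of $k_\mfp$, with residue field
$\F_{q^f}$, then
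\begin{equation}\label{equ:funeq}
\left.\zeta_{\mcE(\Lri)\car\mcL(\Lri)}(s)\right|_{q\to q^{-1}}
=(-1)^nq^{f\left(\binom n2-sN\right)}\,\zeta_{\mcE(\Lri)\car\mcL(\Lri)}(s).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:invert}
We recall the meaning of $q\to q^{-1}$; cf.\ \cite[Remark~1.7]{Voll19}. Let
$V$ be a smooth projective $\F_q$-scheme of pure dimension $e$. For
$f\in\Z$ put $\nu_V(f)=\sum_j(-1)^j\sum_\alpha\alpha^f$, where $\alpha$ runs
over the Frobenius eigenvalues on the $j$-th $\ell$-adic cohomology group of
$V_{\overline{\F}_q}$. The trace formula says that
$\nu_V(f)=|V(\F_{q^f})|$ for $f\geq1$. Poincar\'e duality says that
$\alpha\mapsto q^e/\alpha$ takes the eigenvalues in degree $j$ to those in
degree $2e-j$. See \cite[\S\S1--2]{Deligne} for both. Hence
\begin{equation}\label{equ:duality}
\nu_V(-f)=q^{-ef}\nu_V(f).
\end{equation}

We shall write the zeta function, for all $\Lri$ above $\mfp$ at once, as a
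finite sum
\begin{equation}\label{equ:type}
\sum_i\nu_{V_i}(f)\,W_i(q^f,t),\qquad t=q^{-fs}.
\end{equation}
Here the $V_i$ are smooth and projective, and the $W_i\in\Q(x,y)$ can be
specialized at $x=q^f$ for every integer $f\neq0$. The operation
$q\to q^{-1}$ replaces $f$ by $-f$ and $t$ by $t^{-1}$ in this sum.

The result does not depend on the chosen sum; cf.\
\cite[Section~4]{Rossmann}. Indeed, suppose that \eqref{equ:type} vanishes
for all $f\geq1$. After clearing denominators, the coefficient of each power
of $t$ is a linear combination of functions $f\mapsto\alpha^f$. These are
linearly independent on $\N$, so the coefficients vanish for negative $f$
too.
\end{remark}

\subsection{Application: positive characteristic}

Our computation sees only the residue field of $\Lri$. It therefore also
gives \cite[Corollary~1.3]{Voll19}, which was originally deduced by means of
a model-theoretic transfer principle.

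\begin{corollary}\label{cor:char.p}
Assume Condition~\ref{con}. For almost all $\mfp$, the zeta function in
Theorem~\ref{thm:main} is unchanged when $\Lri$ is replaced by the power
series ring over its residue field. In particular, \eqref{equ:funeq} holds
for these power series rings.
\end{corollary}

\subsection{Context and related work}

Functional equations of this kind go back to Denef and Meuser \cite{DM}, who
treated Igusa's local zeta function of a homogeneous polynomial. Voll
\cite{Voll10} proved them for subring zeta functions, and for ideal zeta
functions in nilpotency class two. Du Sautoy and Woodward \cite{dSW} found
that they may fail in higher class, and proposed the conditions from which
Condition~\ref{con} developed.

The proof of Theorem~\ref{thm:main} in \cite{Voll19} sorts homothety classes
of lattices by their elementary divisors and equips them with two weight
functions. It converts the resulting series into $2^{n-1}$ multivariate
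integrals and then applies the inversion theorems of
\cite[Section~2]{Voll10}. The only other proof known to us is that of Lee and
Voll \cite{LV}, who extend both this strategy and the inversion theorems to
quiver representations.

The proof below uses no elementary divisors, no generating functions of
polyhedral cones, and no result of \cite{Voll10,Voll19,LV}. Its only deep
inputs are resolution of singularities and \eqref{equ:duality}, on which the
earlier proofs also rest. Like those proofs, it does not identify the
excluded primes.

Several ideas are borrowed. Up to a scalar, our matrix $\delta$ is that of
\cite[Definition~4.40]{dSW} and \cite[Section~2.1]{Voll19}. The latter is
also the source of two further ideas: that the last block column of a matrix
controls the integrality of a stable lattice, and that one should sum over
entire $\delta$-orbits, with a penalty for lattices which are not submodules.
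Recording a module together with a map to its socle is the device of framing;
see, for instance, \cite{Reineke}. Counting lattices by integrating over a
linear group is classical; see \cite{BR,GSS}. The evaluation of the integral
is Denef's \cite{Denef}, in the setting of compactifications used in
\cite{CLT}, and the passage to closed strata is from \cite{DM}. Our
contribution is the reduction in Lemmas~\ref{lem:F} and~\ref{lem:reflect},
which makes the argument of Denef and Meuser directly applicable.

\subsection{Notation}

We write $\N=\{1,2,\dots\}$ and $[d]=\{1,\dots,d\}$, and abbreviate $\GL_n$
to $G$. From now on $\Lri$ is a compact discrete valuation ring of any
characteristic, with field of fractions $K$, normalized valuation $v$,
maximal ideal $\mfP=\pi\Lri$ and residue field $\F_Q$. We put $t=Q^{-s}$ and
$|z|=Q^{-v(z)}$. The valuation of a matrix, or of a tuple of matrices, is the
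least valuation of an entry. A \emph{lattice} is a module
$\Lambda_g=\Lri^ng\subset K^n$ with $g\in G(K)$. Lattices correspond
bijectively to cosets $G(\Lri)g$. If $\Lambda_g\subseteq\Lri^n$, its index is
$Q^{v(\det g)}$.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:char.p}}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Overview of the proof}

We construct a homogeneous map $F$ on $G$ such that $\Lambda_g$ is a
submodule exactly when $F(g)$ is integral. Homogeneity lets us trade this
constraint for a weight, at the cost of a factor $1+t^N$. The weighted sum
over all lattices is an integral over $G(K)$, whose integrand is locally
monomial on a suitable compactification of $G$. We compute it and read off
the functional equation.

\subsubsection{A homogeneous form of the submodule condition}

Identify $\mcL$ with the module $\Gri^n$ of row vectors by concatenating
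bases of $\mcL_1,\dots,\mcL_c$, and put $n_j=\rk_\Gri\mcL_j$. Let
$P\in\Mat_n(\Gri)$ be the projection onto the last summand $\mcL_c=Z_1$.
Define
\begin{gather*}
F(g)=\left(gP,\;gC_1g^{-1},\dots,gC_dg^{-1}\right),\\
\delta(\lambda)=\diag\left(\lambda^c\Id_{n_1},\lambda^{c-1}\Id_{n_2},\dots,
\lambda\Id_{n_c}\right).
\end{gather*}
Thus $F\colon G\to\A^r$ is a morphism over $\Gri$, where $r=(d+1)n^2$.

\begin{lemma}\label{lem:F}
There is $m\in\N$ such that the following hold whenever $\Lri$ is an algebra
over $R=\Gri[1/m]$, $g\in G(K)$ and $\lambda\in K^\times$.
\begin{enumerate}
\item $F(g\delta(\lambda))=\lambda F(g)$ and
  $\det\delta(\lambda)=\lambda^N$.
\item $\epsilon(g):=v(F(g))$ is an integer which depends only on $\Lambda_g$.
\item $\Lambda_g$ is an $\mcE(\Lri)$-stable submodule of $\Lri^n$ if and only
  if $\epsilon(g)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\delta(\lambda)P=\lambda P$, and
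$\delta(\lambda)C_l\delta(\lambda)^{-1}=\lambda C_l$ because
$\mcL_jC_l\subseteq\mcL_{j+1}$. Moreover $N_i=\sum_{j\leq c-i}n_j$, so
$N=\sum_j(c+1-j)n_j$.

(2) As $gP\neq0$, the valuation is finite. Replacing $g$ by $\gamma g$ with
$\gamma\in G(\Lri)$ multiplies the components of $F(g)$ by elements of
$G(\Lri)$, which does not change their valuations.

(3) The lattice $\Lambda_g$ is stable if and only if all $gC_lg^{-1}$ are
integral. It lies in $\Lri^n$ if and only if $g$ is integral, and then $gP$
is integral. So we need only show that $g$ is integral whenever $F(g)$ is.

For a word $w=l_1\cdots l_j$ in the alphabet $[d]$, possibly empty, put
$C_w=C_{l_1}\cdots C_{l_j}$. This is zero if $j\geq c$. Given
$0\neq x\in k^n$, choose $w$ of maximal length with $xC_w\neq0$. Then $xC_w$
is killed by every $C_l$, so it lies in $Z_1\otimes k$, and
$xC_wP=xC_w\neq0$. The matrix obtained by placing the blocks $C_wP$ side by
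side, for all words $w$ of length less than $c$, therefore has rank $n$ and
has a right inverse. That is, $\sum_wC_wPB_w=\Id_n$ for some
$B_w\in\Mat_n(k)$. Choose $m$ such that all $B_w$ have entries in $R$. Then
\begin{equation}\label{equ:recover}
g=\sum_w\,(gC_wg^{-1})\,(gP)\,B_w,
\end{equation}
and each $gC_wg^{-1}$ is a product of components of $F(g)$.
\end{proof}

In the rest of the proof $\Lri$ is an $R$-algebra. We write $\zeta$ for
$\zeta_{\mcE(\Lri)\car\mcL(\Lri)}(s)$, viewed as a power series in $t$.

\subsubsection{Summing over all lattices}

For $g\in G(K)$ define the weight
\[
\phi(g)=v(\det g)+2N\max\{0,-\epsilon(g)\}.
\]
It depends only on $\Lambda_g$.

\begin{lemma}\label{lem:reflect}
Summing over all lattices in $K^n$, we have
\[
\sum_{\Lambda_g}t^{\phi(g)}=(1+t^N)\,\zeta.
\]
In particular, $\phi(g)>0$ for all $g\in G(K)\setminus G(\Lri)$.
\end{lemma}

\begin{proof}
Let $S$ be the sum of $t^{v(\det g)}$ over the lattices with
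$\epsilon(g)=0$. These lie in $\Lri^n$, so $S\in\Z[\![t]\!]$. For $e\in\Z$,
right multiplication by $\delta(\pi^e)$ maps them bijectively onto the
lattices with $\epsilon=e$, and adds $Ne$ to $v(\det g)$. Hence
\[
\zeta=S\sum_{e\geq0}t^{Ne}=\frac{S}{1-t^N},\qquad
\sum_{\Lambda_g}t^{\phi(g)}=S\sum_{e\in\Z}t^{N|e|}=S\,\frac{1+t^N}{1-t^N}.
\]
Finally, $(1+t^N)\zeta$ is a power series with constant term $1$, and this
term is accounted for by the lattice $\Lri^n$.
\end{proof}

The form $\omega=(\det g)^{-n}\bigwedge_{i,j}\tud g_{ij}$ defines a Haar
measure $|\omega|$ on $G(K)$, for which every coset $G(\Lri)g$ has measure
$Q^{-n^2}|G(\F_Q)|$. Lemma~\ref{lem:reflect} thus says that
\begin{equation}\label{equ:integral}
(1+t^N)\,|G(\F_Q)|\,\zeta=Q^{n^2}\int_{G(K)}t^{\phi}\,|\omega|.
\end{equation}
We read the integral as the power series whose coefficient of $t^j$ is the
measure of $\phi^{-1}(j)$.

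\subsubsection{A compactification of $\GL_n$}

We use Hironaka's theorem \cite{Hironaka} in the following form; see also
\cite[Chapter~3]{Kollar}. \emph{Let $Y$ be a projective variety over $k$ and
$U\subseteq Y$ a smooth dense open subset. There are a smooth projective
variety $X$ and a birational morphism $X\to Y$, an isomorphism over $U$, such
that $X\setminus U$ is a divisor with strict normal crossings.}

Regard $G$ as an open subset of $\A^{n^2}\subset\PP^{n^2}$. Let $U\cong G$ be
the graph of $(1:F)\colon G\to\PP^r$, and let $Y$ be its closure in
$\PP^{n^2}\times\PP^r$. We obtain a smooth projective variety $X\supset G$
and a morphism $\Phi\colon X\to\PP^r$ extending $(1:F)$. Let $E_i$, $i\in T$,
be the irreducible components of $X\setminus G$. For $I\subseteq T$ put
$E_I=\bigcap_{i\in I}E_i$, with $E_\varnothing=X$. Let $H$ be the pullback
under $\Phi$ of the hyperplane on which the first coordinate vanishes. The
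divisors $H$, $\dv(\det)$ and $\dv(\omega)$ do not meet $G$, so there are
integers $a_i$ and $b_i$ with
\begin{equation}\label{equ:divisors}
\dv(\det)+2NH=\sum_{i\in T}a_iE_i,\qquad
\dv(\omega)=\sum_{i\in T}(b_i-1)E_i.
\end{equation}

After replacing $m$ by a multiple, all these data extend over $R$. More
precisely, we may assume that $X$ is a smooth projective $R$-scheme, that
$X\setminus\bigcup_iE_i=G_R$, that $\Phi$ is defined and
\eqref{equ:divisors} holds over $R$, and that each scheme-theoretic
intersection $E_I$ is empty or smooth over $R$ of pure relative dimension
$n^2-|I|$. The ring $R$ is now fixed.

\subsubsection{Evaluation of the integral}

\begin{proposition}\label{prop:formula}
All $a_i$ are positive. For every compact discrete valuation ring $\Lri$
which is an $R$-algebra, we have
\begin{equation}\label{equ:formula}
\zeta=\frac{1}{(1+t^N)\,|G(\F_Q)|}\sum_{I\subseteq T}|E_I(\F_Q)|
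\prod_{i\in I}\frac{Qy_i-1}{1-y_i},\qquad\text{where }y_i=Q^{-b_i}t^{a_i}.
\end{equation}
\end{proposition}

\begin{proof}
As $X$ is projective, $G(K)\subset X(K)=X(\Lri)$. Fix $\xi\in X(\F_Q)$, let
$D_\xi\subset X(\Lri)$ be the set of points reducing to $\xi$, and put
$J=\{i\in T\mid\xi\in E_i\}$. Since $E_J$ is smooth of codimension $|J|$,
local equations $z_i$ of the $E_i$, $i\in J$, extend to a system $z$ of
\'etale coordinates on $X_\Lri$ vanishing at $\xi$. By Hensel's lemma, $z$ is
an analytic isomorphism from $D_\xi$ to $\mfP\times\dots\times\mfP$
($n^2$ factors). The points of $G(K)$ are those with $z_i\neq0$ for all
$i\in J$.

Let $g\in D_\xi\cap G(K)$. The point $\Phi(g)$ is represented by the
primitive integral vector $\pi^{\max\{0,-\epsilon(g)\}}(1,F(g))$. So a local
equation of $H$ at $\xi$ has valuation $\max\{0,-\epsilon(g)\}$ at $g$. By
\eqref{equ:divisors} and the change of variables formula
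\cite[Section~7.4]{Igusa}, on $D_\xi\cap G(K)$ we therefore have
\begin{equation}\label{equ:monomial}
\phi=\sum_{i\in J}a_iv(z_i),\qquad
|\omega|=\prod_{i\in J}|z_i|^{b_i-1}\,|\tud z|,
\end{equation}
where $|\tud z|$ is the additive Haar measure giving $\Lri^{n^2}$ measure
$1$.

Let $i\in T$. The nonempty $R$-scheme $E_i\setminus\bigcup_{j\neq i}E_j$ has
a point over some finite field, so for a suitable $\Lri$ there is a $\xi$
with $J=\{i\}$. Take $g\in D_\xi$ with $v(z_i(g))=1$. It reduces to a point
outside $G$, so $g\notin G(\Lri)$. Thus $a_i=\phi(g)>0$ by
Lemma~\ref{lem:reflect}.

Return to arbitrary $\Lri$ and $\xi$, and integrate $t^\phi$ using
\eqref{equ:monomial}. A coordinate $z_i$ with $i\in J$ contributes the factor
\[
\sum_{e\geq1}t^{a_ie}\,Q^{-(b_i-1)e}\,(1-Q^{-1})Q^{-e}
=Q^{-1}\,\frac{(Q-1)y_i}{1-y_i}=Q^{-1}(1+h_i),
\]
where $h_i=(Qy_i-1)/(1-y_i)$. Every other coordinate contributes $Q^{-1}$.
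Hence
\[
Q^{n^2}\int_{D_\xi\cap G(K)}t^\phi\,|\omega|=\prod_{i\in J}(1+h_i)
=\sum_{I\subseteq J}\,\prod_{i\in I}h_i.
\]
Now $I\subseteq J$ if and only if $\xi\in E_I(\F_Q)$. Summing over $\xi$ and
using \eqref{equ:integral} gives \eqref{equ:formula}.
\end{proof}

\subsubsection{Inverting $q$}

Let $\mfp\nmid m$. Every $\Lri$ as in Theorem~\ref{thm:main}, ramified or
not, is then an $R$-algebra, and $Q=q^f$. So \eqref{equ:formula} is a formula
of the form \eqref{equ:type}, involving the reductions of the $E_I$ modulo
$\mfp$. The operation $q\to q^{-1}$ inverts $Q$, $t$ and the $y_i$. Using
\eqref{equ:duality} for the first line, we see that it acts as follows:
\begin{align*}
|E_I(\F_Q)|&\longmapsto Q^{|I|-n^2}\,|E_I(\F_Q)|,\\
\frac{Qy_i-1}{1-y_i}&\longmapsto Q^{-1}\,\frac{Qy_i-1}{1-y_i},\\
|G(\F_Q)|=\prod_{j=0}^{n-1}(Q^n-Q^j)&\longmapsto
(-1)^nQ^{-n^2-\binom n2}\,|G(\F_Q)|,\\
1+t^N&\longmapsto t^{-N}(1+t^N).
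\end{align*}
Each term of the sum in \eqref{equ:formula} is thus multiplied by $Q^{-n^2}$,
and the factor in front of the sum by $(-1)^nQ^{n^2+\binom n2}t^N$.
Altogether $\zeta$ is multiplied by $(-1)^nQ^{\binom n2}t^N$. This is
\eqref{equ:funeq}, and Theorem~\ref{thm:main} is proved.\qed

\subsection{Proof of Corollary~\ref{cor:char.p}}

For $\mfp\nmid m$, both $\Lri$ and the power series ring over its residue
field are $R$-algebras. They have the same residue field, so
Proposition~\ref{prop:formula} gives the same formula for both.\qed

\section{Further examples and remarks}

\subsection{The abelian case in rank two}

Take $n=2$ and $\mcE=0$, so that $F(g)=g$ and $N=2$. For $X$ we may use the
blow-up of $\PP^4\supset\Mat_2$ at the zero matrix, which is a
$\PP^1$-bundle over $\PP^3$. Its boundary consists of two disjoint sections,
each with $(a_i,b_i)=(2,0)$, and the preimage of the quadric
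$\{\det=0\}\cong\PP^1\times\PP^1$, with $(a_i,b_i)=(1,-1)$. The sum in
\eqref{equ:formula} factors as
\[
\left(Q+1+2\,\frac{Qt^2-1}{1-t^2}\right)
\left(\frac{Q^4-1}{Q-1}+(Q+1)^2\,\frac{Q^2t-1}{1-Qt}\right)
=\frac{(1+t^2)\,|\GL_2(\F_Q)|}{(1-t)(1-Qt)}.
\]
We recover the familiar series $1/((1-t)(1-Qt))$ enumerating the sublattices
of $\Lri^2$.

\subsection{Subring zeta functions}

After Lemma~\ref{lem:F} we used only its three assertions, and the fact that
the lattices being counted lie in $\Lri^n$ and include $\Lri^n$ itself. Now
give $\Gri^n$ an arbitrary bilinear product $*$. Writing $g_1,\dots,g_n$ for
the rows of $g$, put
\[
F(g)=\left(g,\ \left((g_i*g_j)\,g^{-1}\right)_{i,j\in[n]}\right),\qquad
\delta(\lambda)=\lambda\Id_n.
\]
The second component of $F(g)$ lists the structure constants in the basis
$g_1,\dots,g_n$. These scale by $\lambda$ when $g$ does, and their least
valuation is unchanged by an integral change of basis. Moreover, $F(g)$ is
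integral if and only if $\Lambda_g$ is a subalgebra of $\Lri^n$. So the
three assertions hold, with $N=n$ and with subalgebras in place of stable
submodules. The same proof thus gives the generic functional equation for
subring zeta functions, with factor $(-1)^nQ^{\binom n2-ns}$, of
\cite[Theorem~A]{Voll10}.

\subsection{The analogy with Igusa's local zeta function}

In \cite[Section~3.1]{Voll19}, Theorem~\ref{thm:main} is compared with the
theorem of Denef and Meuser on homogeneous polynomials. The map $F$ explains
the resemblance. By \eqref{equ:recover}, $g$ is a polynomial function of
$F(g)$. By Lemma~\ref{lem:F}(1), $F$ therefore identifies $G$ with a cone in
$\A^r$, on which $\det$ is given by a homogeneous polynomial of degree $N$.
By Lemma~\ref{lem:F}(3), $\zeta$ is the integral of $|\det|^s|\omega|$ over
the integral points of this cone, divided by the measure of $G(\Lri)$. The
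exponent $N$ in \eqref{equ:funeq} is thus the degree of a homogeneous
polynomial, just as in \cite{DM}.

\end{document}
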